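\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\db}{\bar\partial}
\newcommand{\Lie}{\mathfrak{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{ric}

\begin{document}
\title[Versal deformations of scalar-flat K\"ahler ALE surfaces]{A short proof of the versality theorem for scalar-flat K\"ahler ALE surfaces}
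\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Viaclovsky showed that every scalar-flat K\"ahler ALE surface lies in a finite-dimensional family which contains, up to diffeomorphism, all nearby scalar-flat K\"ahler metrics. We give a short proof of this theorem. The complex structure and the K\"ahler form are deformed together, by one application of the inverse function theorem, and the obstructions vanish by the maximum principle. The proof needs no compactification, no stability theorem for K\"ahler structures, and no Fredholm theory beyond that of Laplace-type operators on the central fiber.
\end{abstract}
\maketitle

\section{Introduction}

We study small deformations of the following spaces.

\begin{definition}
A connected K\"ahler surface $(X,g,J)$ is \emph{ALE of order} $\mu>0$ if the complement of some compact set is identified with $(\RR^4\setminus\overline B)/\Gamma$ in such a way that
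\begin{align}\label{ale}
\partial^{\mathcal I}(g-g_{Euc})=O(r^{-\mu-|\mathcal I|})
\end{align}
for all multi-indices $\mathcal I$. Here $B$ is a ball about the origin, $r=|x|$, and $\Gamma\subset\mathrm U(2)$ is a finite group acting freely on $S^3$.
\end{definition}

Scalar-flat metrics of this kind serve as local models when K\"ahler orbifolds of constant scalar curvature are desingularized \cite{AP06,BR15}. Examples were found by LeBrun \cite{LeB88}, Kronheimer \cite{Kro89}, Calderbank--Singer \cite{CS04} and Lock--Viaclovsky \cite{LV14}. Honda determined the deformations of LeBrun's examples by twistor methods \cite{Hon13}. The general local theory is due to Han--Viaclovsky \cite{HV19}, and the purpose of this article is to give a simpler proof of their main theorem.

The statement requires some notation. Let $\Theta$ be the holomorphic tangent bundle, and let $End_a(TX)$ be the bundle of endomorphisms which anticommute with $J$. Taking real parts identifies $\Theta$ with $TX$, and $\Lambda^{0,1}\otimes\Theta$ with $End_a(TX)$. We use these identifications throughout; under them $\db Z=-\frac12J\circ\Lie_ZJ$. We write $\square=\db\db^*+\db^*\db$, and $\Lambda^{1,1}$ stands for the real $(1,1)$-forms.

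\begin{definition}[\cite{HV19}]
Let $\H_\tau(X,E)$ be the space of sections $\theta$ of $E$ with $\square\theta=0$ and $\theta=O(r^\tau)$. Put
\begin{align}
\WW&=\{Z\in\H_1(X,TX) : \Lie_Zg=O(r^{-1}),\ \Lie_ZJ=O(r^{-3})\},\\
\VV&=\H_{-3}(X,End_a(TX))\cap\db\,\WW .
\end{align}
The space $\H_{ess}$ of \emph{essential deformations} is the real $L^2$-orthogonal complement of $\VV$ in $\H_{-3}(X,End_a(TX))$.
\end{definition}

The weighted H\"older norms in the theorem are defined in Section \ref{notation}.

\begin{theorem}[Han--Viaclovsky]\label{tmain}
Let $(X,g,J)$ be a scalar-flat K\"ahler ALE surface with K\"ahler form $\omega$. Fix $-2<\delta<-1$, $0<\alpha<1$ and an integer $k\geq4$. There are $\epsilon_1,\epsilon_2,\epsilon_3>0$ and a map
\begin{align}
F:B^1_{\epsilon_1}\times B^2_{\epsilon_2}\rightarrow Met(X),\qquad F(0,0)=g,
\end{align}
from the product of the $L^2$-balls $B^1_{\epsilon_1}\subset\H_{ess}$ and $B^2_{\epsilon_2}\subset\H_{-3}(X,\Lambda^{1,1})$ to the smooth metrics on $X$, with the following properties.
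\begin{enumerate}
\item[(i)] $F-g$ is a smooth map into $C^{m,\alpha}_\delta(S^2T^*X)$ for every $m$. Each $F(t,\rho)$ is a scalar-flat ALE metric. It is K\"ahler for a complex structure $J_t$ which depends only on $t$, and its K\"ahler class is $[\omega+\rho]$.
\item[(ii)] The image $\mathfrak F$ of $F$ is versal: if $\tilde g\in C^{k,\alpha}_{loc}$ is a scalar-flat K\"ahler metric with $\|\tilde g-g\|_{C^{2,\alpha}_\delta}<\epsilon_3$, then $\Phi^*\tilde g\in\mathfrak F$ for some diffeomorphism $\Phi\in C^{k+1,\alpha}_{loc}$ of $X$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.4]{HV19}, $\tilde g-g$ is required to be small in $C^{k,\alpha}_\delta$. That norm controls three derivatives, and hence our $C^{2,\alpha}_\delta$ norm, so Theorem \ref{tmain} contains the original statement. As there, nothing is assumed about the complex structure of $\tilde g$. We do not treat the further results of \cite{HV19} on universality and on the dimension of the moduli space.
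\end{remark}

\subsection{Comparison with the earlier proof}
The only earlier proof we know of is that of \cite{HV19}, which is surveyed in \cite{HV18}. It has four stages. Kuranishi's family \cite{Kur65} is shown to be unobstructed, using the complex analytic compactification of \cite{LM08,HL16}. Nearby complex structures are moved into this family by two successive slice theorems. An ALE version of Kodaira--Spencer stability \cite{KS60} is proved, following \cite{BR15}, by Hodge theory on the varying fibers. Finally, the scalar curvature is corrected by a fourth-order equation, as in \cite{LS93,LS94}. We replace these stages by three observations.

First, a decaying holomorphic tensor vanishes because large spheres are strictly pseudoconvex. The proof is a maximum principle of a few lines.

Second, in real dimension four a decaying closed $2$-form is freely parametrized by its self-dual and harmonic parts. The self-dual part consists of the $(0,2)$-component and the trace. The former can be used to keep the form of type $(1,1)$ as $J$ moves, and the latter to keep the scalar curvature zero. So a single nonlinear map gives a chart on the space of all nearby scalar-flat K\"ahler structures.

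Third, with this chart in hand, one need not put an arbitrary structure into a gauge. It is enough to move the smooth family $\mathfrak F$ by diffeomorphisms, and to check that the resulting map is a submersion.

Several ingredients are borrowed. The gauge $\db^*\phi=0$ is Kuranishi's, and the linearization of the scalar curvature is taken from \cite{LS94}. From \cite{HV19} we take the spaces $\WW$ and $\H_{ess}$, which were inspired by \cite{CT94}, the use of exponential maps as in \cite{Biq06}, and the rotation at infinity in Lemma \ref{jlem}. Parametrizing closed forms by self-dual ones is familiar in four-dimensional geometry, see \cite{Don06}. The mechanism in our vanishing theorem is the classical one behind Hartogs' phenomenon and pseudoconcavity \cite{And63}. Yao has recently proved global uniqueness in a fixed K\"ahler class \cite{Yao26}; we do not need that result.

The article is organized as follows. Section \ref{notation} fixes notation and states the two results on ALE spaces which we quote. Section \ref{alesec} contains the vanishing theorem and the linear theory. In Section \ref{defsec} we construct the chart and prove part (i) of Theorem \ref{tmain}, and in Section \ref{versec} we prove part (ii).

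\section{Notation}\label{notation}

From now on, $(X,g,J)$, $\delta$ and $\alpha$ are as in Theorem \ref{tmain}. As in \cite{HV19}, we work in coordinates of order $2$.

\begin{proposition}[{\cite[Lemma 4.1]{LM08}, \cite[Theorem 1.2]{AV12}}]
A scalar-flat K\"ahler ALE surface has coordinates at infinity in which \eqref{ale} holds with $\mu=2$.
\end{proposition}

In such coordinates $Rm=O(r^{-4})$. Since $\nabla J=0$, we have $\partial J=O(r^{-3})$. Thus $J$ tends to a constant, $\Gamma$-invariant complex structure $J_{Euc}$, and $J-J_{Euc}$ obeys the same estimates as $g-g_{Euc}$. We extend $r$ to a smooth positive function on $X$, and regard tensors on the end as $\Gamma$-invariant tensors on $\RR^4\setminus\overline B$.

\begin{definition}
Fix a large $R_0$. The space $C^{m,\alpha}_\tau$ consists of the tensor fields for which
\begin{align}
\|u\|_{C^{m,\alpha}_\tau}=\|u\|_{C^{m,\alpha}(r\le2R_0)}+\sup_{R\ge R_0}R^{-\tau}\|u(R\,\cdot)\|_{C^{m,\alpha}(1\le r\le2)}
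\end{align}
is finite, where the second term is computed on Euclidean components. We put $C^\infty_\tau=\bigcap_mC^{m,\alpha}_\tau$.
\end{definition}

Up to equivalence, these norms depend only on $g$. By a \emph{Laplace-type operator} we mean $P=\nabla^*\nabla+\mathfrak R$, acting on a bundle of tensors, where $\mathfrak R$ is a symmetric curvature term. Examples are $2\square$ and the Hodge Laplacian $\Delta$, which agree on forms. By the Schauder estimates, a solution of $Pu=0$ which is $O(r^\tau)$ lies in $C^\infty_\tau$. On the end,
\begin{align}\label{compare}
u\in C^{m+2,\alpha}_\tau\quad\Longrightarrow\quad Pu-\Delta_{Euc}u\in C^{m,\alpha}_{\tau-4}.
\end{align}
We need the following standard facts \cite{LMc85,Bar86}; see \cite{Mar02} for H\"older spaces.

\begin{proposition}\label{fred}
Let $m\geq0$, and suppose that $\tau$ is not an integer.
\begin{enumerate}
\item[(a)] A Laplace-type operator $P:C^{m+2,\alpha}_\tau\to C^{m,\alpha}_{\tau-2}$ is Fredholm. Its image is the $L^2$-annihilator of the solutions of $Pu=0$ with $u=O(r^{-2-\tau})$.
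\item[(b)] Let $u$ be a function on $\RR^4\setminus\overline B$ with $u=O(r^{\tau_0})$ and $\Delta_{Euc}u\in C^{m,\alpha}_{\tau-2}$. Near infinity, $u$ is the sum of an element of $C^{m+2,\alpha}_\tau$ and of homogeneous harmonic functions with degrees in $(\tau,\tau_0]$.
\end{enumerate}
\end{proposition}

The degrees in (b) are integers other than $-1$, and degree $-2$ is spanned by $r^{-2}$. For a real $2$-form $\eta$ we write $\tr\eta=\langle\omega,\eta\rangle$, with $\tr\omega=2$. The self-dual part of $\eta$ is then
\begin{align}\label{sd}
\eta^+=\tfrac12(\tr\eta)\,\omega+\eta^{2,0}+\eta^{0,2}.
\end{align}

\section{Harmonic tensors on ALE K\"ahler surfaces}\label{alesec}

In this section, $E$ denotes any tensor product of exterior powers of $\Theta$ and $\Theta^*$.

\begin{proposition}\label{van}
If a holomorphic section $\sigma$ of $E$ is $O(r^{-\epsilon})$ for some $\epsilon>0$, then $\sigma=0$.
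\end{proposition}

\begin{proof}
Take $R$ large, and consider $w=(r^2-R^2)^{\epsilon/2}|\sigma|^2$ on $\{r\ge R\}$. This function vanishes on $\{r=R\}$ and tends to zero at infinity. If $\sigma\neq0$, then by the identity theorem $w$ has a positive interior maximum. At the maximum, choose a unit $(1,0)$-vector $v$ with $\partial r(v)=0$; this is possible since $\dim_\CC X=2$.

Since $\sigma$ is holomorphic, $\partial\db\log|\sigma|^2(v,\bar v)\geq-C|Rm|\geq-C'r^{-4}$. Also $\partial\db r^2(v,\bar v)\geq c>0$, because $\nabla^2r^2=2g+O(r^{-2})$. The constants do not depend on $R$. Therefore
\begin{align}
0\ge\partial\db\log w\,(v,\bar v)\ge\frac{\epsilon c}{2(r^2-R^2)}-\frac{C'}{r^4},
\end{align}
which is impossible for large $R$.
\end{proof}

\begin{proposition}\label{decay}
Let $u\in\H_\tau(X,\Lambda^{0,q}\otimes E)$ with $\tau<0$. Then $\db u=0$, $\db^*u=0$ and $u\in C^\infty_{-3}$. If $q\neq1$, then $u=0$.
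\end{proposition}

\begin{proof}
Applying \eqref{compare} and Proposition \ref{fred}(b) twice gives $u-cr^{-2}\in C^\infty_{-3}$ on the end, with $c$ a constant tensor. We may therefore integrate $\langle\square u,u\rangle=0$ by parts, and obtain $\db u=0$ and $\db^*u=0$. The leading term of $(\db+\db^*)u$ is the Euclidean symbol of $\db+\db^*$ at $d(r^{-2})$, applied to $c$. This symbol is injective, so $c=0$.

If $q=0$, then $u$ is holomorphic. If $q=2$, then $\bar*u$ is a holomorphic section of $\Lambda^{2,0}\otimes E^*$. In both cases Proposition \ref{van} applies.
\end{proof}

\begin{corollary}\label{onto}
Let $P$ be $\square$ on $\Theta$ or on $\Lambda^{0,2}\otimes\Theta$, or $\Delta$ on functions, on $1$-forms or on self-dual $2$-forms. For non-integer $\tau$, the map $P:C^{m+2,\alpha}_\tau\to C^{m,\alpha}_{\tau-2}$ is injective if $\tau<0$, and surjective if $\tau>-2$.
\end{corollary}

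\begin{proof}
After complexification, these bundles of forms split into $\Lambda^{0,0}$, $\Lambda^{1,0}$, $\Lambda^{2,0}$ and their conjugates, and $\Delta$ preserves the splitting. So injectivity follows from Proposition \ref{decay}, and surjectivity then follows from Proposition \ref{fred}(a).
\end{proof}

Abbreviate $\H^1=\H_{-3}(X,\Lambda^{0,1}\otimes\Theta)$ and $\H^{1,1}=\H_{-3}(X,\Lambda^{1,1})$. Both spaces are finite-dimensional. Elements of $\H^{1,1}$ are closed and coclosed by Proposition \ref{decay}, and anti-self-dual by Corollary \ref{onto}.

Since $\delta-3<-4$, the $L^2$-projections onto $\H^1$ and $\H^{1,1}$ are defined and bounded on $C^{m,\alpha}_\delta$. We denote both by $\pi$. They annihilate $\db Y$, $\db^*b$ and $da$ whenever $Y,b,a\in C^{1,\alpha}_{\delta+1}$, because the boundary terms in the integration by parts are $O(r^{\delta+1})$. Let $\Z^{m,\alpha}_\delta$ be the Banach space of closed real $2$-forms in $C^{m,\alpha}_\delta$.

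\begin{lemma}\label{iso}
For $m\geq2$, the maps
\begin{align}
\phi&\mapsto(\db^*\phi,\db\phi,\pi\phi),\label{iso1}\\
\eta&\mapsto(\eta^+,\pi\eta)\label{iso2}
\end{align}
are isomorphisms
\begin{gather*}
C^{m,\alpha}_\delta(\Lambda^{0,1}\otimes\Theta)\to C^{m-1,\alpha}_{\delta-1}(\Theta)\times C^{m-1,\alpha}_{\delta-1}(\Lambda^{0,2}\otimes\Theta)\times\H^1,\\
\Z^{m,\alpha}_\delta\to C^{m,\alpha}_\delta(\Lambda^+)\times\H^{1,1}.
\end{gather*}
Moreover, $\eta-\pi\eta$ is exact for every $\eta\in\Z^{m,\alpha}_\delta$.
\end{lemma}

\begin{proof}
An element of either kernel is harmonic. By Proposition \ref{decay} it lies in $\H^1$ or $\H^{1,1}$, so it equals its projection, which is zero.

A preimage of $(a,b,t)$ under \eqref{iso1} is $\db\,\square^{-1}a+\db^*\square^{-1}b+t$, where $\square^{-1}$ takes values in $C^{m+1,\alpha}_{\delta+1}$. Given $(\gamma,\rho)$, solve $\Delta\xi=\gamma$ with $\xi\in C^{m+2,\alpha}_{\delta+2}(\Lambda^+)$. On self-dual forms $\Delta\xi=2(dd^*\xi)^+$, so $2dd^*\xi+\rho$ is a preimage under \eqref{iso2}.
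\end{proof}

\section{Deformations of scalar-flat K\"ahler structures}\label{defsec}

\subsection{The linearized scalar curvature}
Let $\ric$ be the Ricci form of $g$. It is closed, it is $O(r^{-4})$, and it is anti-self-dual because $g$ is scalar-flat. Hence $\ric\in\H^{1,1}$. When $J$ is fixed and $\omega$ varies in the direction of a closed $(1,1)$-form $\eta$, the scalar curvature varies by
\begin{align}\label{sprime}
s'(\eta)=\Delta\tr\eta-2\langle\ric,\eta\rangle .
\end{align}
As the scalar curvature of $g$ is constant, $s'(\sqrt{-1}\partial\db f)$ is a negative multiple of $\mathcal D^*\mathcal Df$, where $\mathcal Df=\db\nabla^{1,0}f$. For these local formulas, see \cite{LS94}.

By \eqref{sd} and Lemma \ref{iso}, for each function $u\in C^{m,\alpha}_\delta$ there is a unique $(1,1)$-form $\eta_u\in\Z^{m,\alpha}_\delta$ with $\tr\eta_u=u$ and $\pi\eta_u=0$.

\begin{lemma}\label{scal}
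For $m\geq2$, the map $u\mapsto s'(\eta_u)$ is an isomorphism $C^{m,\alpha}_\delta\to C^{m-2,\alpha}_{\delta-2}$.
\end{lemma}

\begin{proof}
The map $u\mapsto\langle\ric,\eta_u\rangle$ is bounded into $C^{m,\alpha}_{\delta-4}$, which embeds compactly in $C^{m-2,\alpha}_{\delta-2}$. So our map is a compact perturbation of the isomorphism $\Delta$, and it suffices to prove that it is injective.

Suppose that $\Delta u=2\langle\ric,\eta_u\rangle$. By \eqref{compare} and Proposition \ref{fred}(b), we have $u-cr^{-2}\in C^{m,\alpha}_{-5/2}$ on the end, for some constant $c$. Since $\ric\in\H^{1,1}$ and $\pi\eta_u=0$, the integral of $\Delta u$ over $X$ is zero, and the divergence theorem gives $c=0$.

We can now solve $-\frac12\Delta f=u$ with $f\in C^{m+2,\alpha}_{-1/2}$. The form $\sqrt{-1}\partial\db f$ has trace $u$ and is annihilated by $\pi$, so it equals $\eta_u$. Thus $\mathcal D^*\mathcal Df=0$. Multiply by $f$ and integrate by parts; the boundary terms are $O(r^{-1})$, so $\mathcal Df=0$. Then $\nabla^{1,0}f$ is a decaying holomorphic vector field, and it vanishes by Proposition \ref{van}. Hence $u=0$.
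\end{proof}

\subsection{Construction of $\mathfrak F$}
Set
\begin{align}
\B_m=C^{m,\alpha}_\delta(\Lambda^{0,1}\otimes\Theta)\times\Z^{m,\alpha}_\delta .
\end{align}
A small $\phi$ determines an almost complex structure $J_\phi$, whose $(0,1)$-vectors are the vectors $v-\phi(v)$ with $v\in T^{0,1}X$. Every almost complex structure close to $J$ in $C^{m,\alpha}_\delta$ arises in this way. We identify a small element $(\phi,\eta)\in\B_m$ with the pair $(J_\phi,\omega+\eta)$. Let $g_{\phi,\eta}$ be the symmetric part of $(\omega+\eta)(\cdot,J_\phi\cdot)$, and define a $(0,2)$-form $Q(\phi,\eta)$ by
\begin{align}
Q(\phi,\eta)(v,w)=(\omega+\eta)\big(v-\phi(v),w-\phi(w)\big),\qquad v,w\in T^{0,1}X.
\end{align}
Writing $s$ for the scalar curvature, we put
\begin{align}
\K(\phi,\eta)&=\big(\db^*\phi,\ \pi\phi,\ \pi\eta\big),\\
\E(\phi,\eta)&=\big(\db\phi-\tfrac12[\phi,\phi],\ Q(\phi,\eta),\ s(g_{\phi,\eta})\big).
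\end{align}
These maps take values, respectively, in
\begin{gather*}
C^{m-1,\alpha}_{\delta-1}(\Theta)\times\H^1\times\H^{1,1},\\
C^{m-1,\alpha}_{\delta-1}(\Lambda^{0,2}\otimes\Theta)\times C^{m,\alpha}_\delta(\Lambda^{0,2})\times C^{m-2,\alpha}_{\delta-2}(X).
\end{gather*}
The first component of $\E$ vanishes exactly when $J_\phi$ is integrable, and the second exactly when $\omega+\eta$ has type $(1,1)$ for $J_\phi$. So the zeros of $\E$ are precisely the scalar-flat K\"ahler structures near $(J,\omega)$.

\begin{proposition}\label{chart}
For each $m\geq2$, the map $(\K,\E)$ is a diffeomorphism from a neighborhood $U_m$ of $0\in\B_m$ onto a neighborhood of $0$. In particular, a scalar-flat K\"ahler structure in $U_m$ is determined by its image under $\K$.
\end{proposition}

\begin{proof}
The map $\K$ is linear, $Q$ is polynomial, and $[\phi,\phi]$ is a contraction of $\phi\otimes\nabla\phi$. With $h=g_{\phi,\eta}-g$, the function $s(g+h)$ is a sum of contractions of $\nabla^2h$, $\nabla h\otimes\nabla h$ and $Rm\otimes h$, with coefficients analytic in $h$. Since $\delta<0$, it follows that $(\K,\E)$ is smooth near $0$.

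The derivative at $0$ is triangular. Three of its components are $\db^*\phi$, $\db\phi$ and $\pi\phi$. By \eqref{iso1}, these determine $\phi$ and can be prescribed freely. It remains to consider the other three components when $\phi=0$. Two of them are $\pi\eta$ and $\eta^{0,2}$. By \eqref{iso2} these can be prescribed freely, and they both vanish exactly on the forms $\eta_u$. On those forms the last component is $s'(\eta_u)$, which is an isomorphism by Lemma \ref{scal}. The inverse function theorem now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(i)]
For small $t\in\H_{ess}$ and $\rho\in\H^{1,1}$, let $(\phi,\eta)\in U_4$ be the solution of
\begin{align}\label{family}
\K(\phi,\eta)=(0,t,\rho),\qquad\E(\phi,\eta)=0,
\end{align}
and set $F(t,\rho)=g_{\phi,\eta}$. The solution depends smoothly on $(t,\rho)$ in $\B_4$. By \eqref{iso1} and the inverse function theorem, the three equations which involve only $\phi$ have a unique small solution. So $J_t=J_\phi$ depends only on $t$. By Lemma \ref{iso}, the form $\omega_{t,\rho}=\omega+\eta$ has class $[\omega+\rho]$.

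It remains to check higher regularity. Consider the equations $\db^*\phi=0$, $d\eta=0$ and $\E=0$. Differentiate those of first order once, and the algebraic one twice. The result is a quasilinear system of second order, whose leading coefficients depend only on $(\phi,\eta)$.

At $(\phi,\eta)=0$ the symbol of this system is injective. Indeed, let $(\dot\phi,\dot\eta)$ be in its kernel at a covector $\xi\ne0$. Then $\dot\phi=0$, by ellipticity of $\db+\db^*$. Next, $\xi\wedge\dot\eta=0$ and $\dot\eta^{0,2}=0$ make $\dot\eta$ a multiple of $\xi\wedge J\xi$, and this multiple is zero by \eqref{sprime}.

The system is therefore overdetermined elliptic when $\epsilon_1$ and $\epsilon_2$ are small. Interior Schauder estimates, on a compact set and on rescaled annuli, bound $(\phi,\eta)$ in every $\B_m$. The derivatives of $(\phi,\eta)$ in $(t,\rho)$ solve the linearized system, with right-hand sides built from lower derivatives, so by induction they satisfy such bounds too. Thus the family is smooth with values in every $\B_m$, and each $F(t,\rho)$ is ALE of order $-\delta$.
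\end{proof}

\begin{remark}
The chart shows directly that all small deformations of $J$ carry scalar-flat K\"ahler ALE metrics. Suppose that $J_\phi$ is integrable, where $\phi\in C^\infty_\delta$ is small in $C^{4,\alpha}_\delta$. For small $\rho$, the solution of $\K=(\db^*\phi,\pi\phi,\rho)$, $\E=0$ has complex structure $J_\phi$ itself, by the uniqueness used above.
\end{remark}

\section{Versality of the family}\label{versec}

\subsection{Moving the family by diffeomorphisms}
Fix a smooth metric $\hat g$ on $X$ which equals $g_{Euc}$ near infinity, and a cutoff function $\chi$ which is supported in the end and equals $1$ near infinity. Let $A$ be a Euclidean motion of $\RR^4$ which commutes with $\Gamma$, and let $Y\in C^{3,\alpha}_{\delta+1}(TX)$. For $(A,Y)$ near $(1,0)$, define
\begin{align}
\Phi_{A,Y}(x)=\exp^{\hat g}_x\big(\chi(x)(Ax-x)+Y(x)\big).
\end{align}
Near infinity this is $x\mapsto Ax+Y(x)$. It is a proper local diffeomorphism of degree one, and so a diffeomorphism of class $C^{3,\alpha}_{loc}$.

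\begin{lemma}\label{pull}
Let $T$ be one of $g,J,\omega$. Let $A$ range over the motions which commute with $\Gamma$ and preserve the limit $T_{Euc}$ of $T$, and let $h\in C^{4,\alpha}_\delta$ be a tensor of the same type as $T$. Then
\begin{align}
(A,Y,h)\mapsto\Phi_{A,Y}^*(T+h)-T\in C^{2,\alpha}_\delta
\end{align}
is a $C^1$ map near $(1,0,0)$. Its derivative at that point in the direction $(\dot A,\dot Y,0)$ is $\Lie_VT$, where $V=\chi\dot A+\dot Y$.
\end{lemma}

\begin{proof}
In coordinates, $\Phi^*S$ is a contraction of $S\circ\Phi$ with $d\Phi$ and its inverse. On bounded domains, Taylor's formula gives
\begin{align*}
\|S\circ(\Phi+W)-S\circ\Phi-(dS\circ\Phi)W\|_{C^{2,\alpha}}\le C\|S\|_{C^{4,\alpha}}\|W\|^2_{C^{2,\alpha}},
\end{align*}
and $dS\circ\Phi\in C^{2,\alpha}$ is locally Lipschitz in $(S,\Phi)$. So $(S,\Phi)\mapsto\Phi^*S$ is a $C^1$ map $C^{4,\alpha}\times C^{3,\alpha}\to C^{2,\alpha}$. This proves the claim over any compact set.

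On the end, write $T+h=T_{Euc}+S$, where $S\in C^{4,\alpha}_\delta$ because $\delta>-2$. The tensor $\Phi_{A,Y}^*T_{Euc}-T_{Euc}$ is a smooth function of $A$ and $dY$ which vanishes when $dY=0$. Hence it depends smoothly on $(A,Y)$ in $C^{2,\alpha}_\delta$. For $\Phi^*_{A,Y}S$, apply the preceding paragraph to $R^{-\delta}S(R\,\cdot)$ and $R^{-1}\Phi_{A,Y}(R\,\cdot)$ on a fixed annulus. The constants are independent of $R$.
\end{proof}

Let $G$ be the Lie group of motions which commute with $\Gamma$ and preserve $J_{Euc}$.

\begin{proposition}\label{orbit}
Every scalar-flat K\"ahler structure which is sufficiently close to $(J,\omega)$ in $\B_2$ has the form $\Phi_{A,Y}^*(J_t,\omega_{t,\rho})$, with $A\in G$ and $(t,\rho)\in B^1_{\epsilon_1}\times B^2_{\epsilon_2}$.
\end{proposition}

\begin{proof}
By Lemma \ref{pull}, the formula
\begin{align}
\mathcal P(A,Y,t,\rho)=\Phi_{A,Y}^*(J_t,\omega_{t,\rho})
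\end{align}
defines a $C^1$ map from a neighborhood of $(1,0,0,0)$ in $G\times C^{3,\alpha}_{\delta+1}\times B^1_{\epsilon_1}\times B^2_{\epsilon_2}$ to $U_2$. Its values are scalar-flat K\"ahler structures. By Proposition \ref{chart}, it suffices to show that the image of $\K\circ\mathcal P$ contains a neighborhood of $0$. This will follow from the inverse function theorem once we find a bounded right inverse for the derivative.

The variation $\Lie_VJ$ corresponds to $\dot\phi=\db V$. So by \eqref{family}, the derivative of $\K\circ\mathcal P$ is
\begin{align}\label{der}
(V,t,\rho)\mapsto\big(\square V,\ t+\pi\db V,\ \rho+\pi\Lie_V\omega\big),\qquad V=\chi\dot A+\dot Y.
\end{align}

Every $Z\in\WW$ is of the form $\chi\dot A+\dot Y$. To see this, note that $\Delta_{Euc}Z\in C^\infty_{-3}$ by \eqref{compare}. By Proposition \ref{fred}(b), on the end $Z$ is the sum of a $\Gamma$-invariant affine vector field $\dot A$ and an element of $C^\infty_{\delta+1}$. Since $\Lie_Zg$ and $\Lie_ZJ$ tend to zero, $\dot A$ lies in the Lie algebra of $G$.

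Now let $(a,\theta,\rho')\in C^{1,\alpha}_{\delta-1}(\Theta)\times\H^1\times\H^{1,1}$ be given. By the definition of $\H_{ess}$, we can write $\theta=t+\db Z$, with $t\in\H_{ess}$ and $Z\in\WW$ depending linearly on $\theta$. Put
\begin{align}
V=Z+\square^{-1}a,\qquad\rho=\rho'-\pi\Lie_V\omega,
\end{align}
where $\square^{-1}a\in C^{3,\alpha}_{\delta+1}$ is given by Corollary \ref{onto}. Then $\square V=a$ and $\pi\db V=\db Z$, so \eqref{der} sends $(V,t,\rho)$ to $(a,\theta,\rho')$.
\end{proof}

\subsection{Choice of the complex structure}
Theorem \ref{tmain}(ii) assumes only that the metrics are close. Their complex structures may be far apart, as one sees by taking $\tilde g=g$ hyperk\"ahler. The next lemma deals with this point; compare \cite[Lemma 9.1]{HV19}.

\begin{lemma}\label{jlem}
Let $g_i\in C^{4,\alpha}_{loc}$ be scalar-flat K\"ahler metrics with $g_i-g\to0$ in $C^{2,\alpha}_\delta$. After passing to a subsequence, there are complex structures $J_i$ for which the $g_i$ are K\"ahler, and smooth diffeomorphisms $\Psi_i$, such that $\Psi_i^*g_i-g$ and $\Psi_i^*J_i-J$ tend to $0$ in $C^{2,\alpha}_\delta$.
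\end{lemma}

\begin{proof}
Begin with any $J_i$ for which $g_i$ is K\"ahler. Then
\begin{align}\label{nabJ}
\nabla J_i=(\nabla-\nabla^{g_i})J_i\to0\quad\text{in }C^{1,\alpha}_{\delta-1}.
\end{align}
Since $r^{\delta-1}$ is integrable along rays, a subsequence converges uniformly on $X$ to a parallel orthogonal complex structure $J'$ for $g$. We first arrange that $J'=J$. If $J'=-J$, we replace $J_i$ by $-J_i$. If $J'\neq\pm J$, there are two cases.

Suppose that $J'$ and $J$ induce opposite orientations. Then they commute, and the parallel involution $JJ'$ splits $g$ locally as a product of two surfaces. The Gauss curvatures of the factors add up to zero, so they are constant. They vanish because $Rm$ decays. A complete flat $4$-manifold with Euclidean volume growth is $\RR^4$, so some isometry of $g$ pulls $J'$ back to $J$. We apply it to all the $(g_i,J_i)$.

Suppose instead that the orientations agree. Then $\Lambda^+$ has two independent parallel sections, so $g$ is hyperk\"ahler. We claim that $g_i$ is hyperk\"ahler for large $i$. Take a nonzero parallel $(2,0)$-form for $J'$, and let $\Omega_i$ be its $(2,0)$-part for $J_i$, normalized to have unit length for $g_i$. Then
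\begin{align*}
\nabla^{g_i}\Omega_i=\sqrt{-1}\,a\otimes\Omega_i
\end{align*}
for a real $1$-form $a\in C^{1,\alpha}_{\delta-1}$. Up to sign, $da$ is the Ricci form of $g_i$, which is anti-self-dual for $g_i$. By Stokes' theorem, with a boundary term $O(r^{2\delta})$,
\begin{align*}
\int_X|da|^2_{g_i}\,dV_{g_i}=-\int_Xda\wedge da=0 .
\end{align*}
Solve $\Delta u=d^*a$ with $u\in C^{2,\alpha}_\delta$. Then $a-du$ is a decaying harmonic $1$-form, so $a=du$ by Corollary \ref{onto}. Thus $e^{-\sqrt{-1}u}\Omega_i$ is parallel for $g_i$, which proves the claim. We may now choose the $J_i$ afresh, so that they converge to $J$ at one point. The new limit is then $J'=J$.

It remains to match the complex structures at infinity. By \eqref{nabJ}, $J_i$ tends at infinity to a constant orthogonal complex structure $I_i$ which commutes with $\Gamma$, and $I_i\to J_{Euc}$. The matrix $M_i=1-I_iJ_{Euc}$ commutes with $\Gamma$, tends to twice the identity, and satisfies $I_iM_i=M_iJ_{Euc}$. So its orthogonal polar factor $A_i$ commutes with $\Gamma$, tends to the identity, and satisfies $A_i^{-1}I_iA_i=J_{Euc}$.

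Let $\Psi_i=\Phi_{A_i,0}$. The operators $\Psi_i^*$ are uniformly bounded on $C^{2,\alpha}_\delta$, so by Lemma \ref{pull},
\begin{align*}
\Psi_i^*g_i-g=\Psi_i^*(g_i-g)+(\Psi_i^*g-g)\to0\quad\text{in }C^{2,\alpha}_\delta.
\end{align*}
Hence \eqref{nabJ} also holds for $\Psi_i^*J_i$. Since $\Psi_i^*J_i-J$ vanishes at infinity, integration along rays shows that it tends to $0$ in $C^{2,\alpha}_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(ii)]
We first find $\Phi$ in $C^{3,\alpha}_{loc}$. If no $\epsilon_3$ allowed this, there would be a sequence $g_i$ as in Lemma \ref{jlem}, no member of which is carried into $\mathfrak F$ by such a diffeomorphism. But along a subsequence, the K\"ahler structures $\Psi_i^*(g_i,J_i)$ tend to $(J,\omega)$ in $\B_2$. By Proposition \ref{orbit}, for large $i$ we have $\Psi_i^*g_i=\Phi_{A,Y}^*F(t,\rho)$ for some $(A,Y,t,\rho)$, which is a contradiction.

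Finally, $\Phi$ is an isometry from a smooth metric to $\tilde g$, so the Christoffel symbols of the two metrics are related by
\begin{align}
\partial_i\partial_j\Phi^a=\Gamma_{ij}^l\,\partial_l\Phi^a-(\tilde\Gamma^a_{bc}\circ\Phi)\,\partial_i\Phi^b\,\partial_j\Phi^c .
\end{align}
As $\tilde\Gamma\in C^{k-1,\alpha}_{loc}$, induction gives $\Phi\in C^{k+1,\alpha}_{loc}$.
\end{proof}

\end{document}
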